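\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\W}{\mathsf{W}}
\newcommand{\Winf}{\mathsf{W}_{\infty}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lead}{\operatorname{top}}

\begin{document}

\centerline{\large\bf Centralizers of the differential operators}
\centerline{\large\bf associated with Young diagrams}

\vspace{1cm}

{\footnotesize
The generalized cut-and-join operators span a commutative algebra which is diagonal on the Schur functions. We prove that, among all differential operators of finite order, this algebra is the whole centralizer of each of its elements other than the polynomials in the Euler operator. The same holds for its Jack deformation. For the usual cut-and-join operator, finite order in the single variable $p_1$ is enough. We also find a closed system of equations for the deformed Hurwitz numbers, which sharpens the known integrality in the $b$-conjecture of Goulden and Jackson.
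}

\bigskip

\tableofcontents
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{{\bf Introduction}}

Mironov, Morozov and Natanzon \cite{MMN} attach to each Young diagram $\Delta$ a differential operator $\W(\Delta)$ in the variables $p_1,p_2,\dots$. They prove that these operators span a copy $\Winf$ of the Ivanov--Kerov algebra \cite{IK} and are diagonal on the Schur functions. Such operators also appear in \cite{LT}. The algebra $\Winf$ has a deformation in which the Schur functions become the Jack functions with parameter $\alpha$, and the eigenvalues become the Jack characters \cite{La,NS,Th1}. A differential formula for the deformed operators is given in \cite{BD3}, and the integrality of their coefficients is proved in \cite{Th2}.

These results embed a commutative algebra into the algebra $\mathcal D$ of all differential operators of finite order. Our main result identifies the image:

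\smallskip
\noindent{\it If $W\in\Winf$ is not a polynomial in the Euler operator, then the centralizer of $W$ in $\mathcal D$ is exactly $\Winf$.}
\smallskip

\noindent
It holds for every complex $\alpha$ outside $\mathbb Q_{\le0}$, and the condition on $W$ is necessary. Nothing is assumed about the coefficients or the degree of the commuting operator. So any one $\W(\Delta)$ with $\Delta\ne[1,\dots,1]$ determines the whole algebra and all the Schur or Jack functions, even when its own spectrum is highly degenerate. We have not found this statement in the literature, even for $\alpha=1$.

In section 2, we recall the Jack functions and the Lax operator of Nazarov and Sklyanin. In section 3, we describe the algebra $\Winf$. The results of these two sections are essentially known, and we prove them in the form that we need. In section 4, we prove the main theorem, in a stronger form which also excludes intertwining operators. In section 5, we show that for the cut-and-join operator $\W([2])$ it suffices to assume finite order in $p_1$.

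In section 6, we turn to the deformed Hurwitz numbers $h$ of degree $n$, which are the coefficients of the operators. We find equations that determine them. Mozgovoy \cite{Moz} recently proved that they are polynomials with integer coefficients. We show that these coefficients are divisible by $n/\delta$, where $\delta$ is an explicit divisor of $n$. Their conjectured positivity \cite{GJ,Th2,Moz} remains open. We obtain it only for certain sums, which include the case when one of three diagrams is $[n-1,1]$.

\section{{\bf Jack functions and the Lax operator}}

1. Let $\KK$ be a field of characteristic zero. Fix nonzero $\eps_1,\eps_2\in\KK$ such that $\alpha=-\eps_1/\eps_2$ is not a negative rational number, and put
$$b=\eps_1+\eps_2,\qquad e=-\eps_1\eps_2 .$$
The Schur case is $\eps_1=1$, $\eps_2=-1$. Let $\PP=\KK[p_1,p_2,\dots]$, with $\deg p_j=j$ and $\partial_j=\partial/\partial p_j$.

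For a diagram $\Delta$ with $\ell(\Delta)$ rows, $m_j(\Delta)$ of them of length $j$, put $p_\Delta=\prod p_j^{m_j}$ and $z_\Delta=\prod j^{m_j}m_j!$. The sum $R+S$ of diagrams is taken row by row. The box $s$ in row $i$ and column $j$ has the {\it content} $c(s)=(j-1)\eps_1+(i-1)\eps_2$. Put
$$C_j(R)=\sum_{s\in R}c(s)^j,\qquad j\ge0 .$$

Let $J_R$ be the integral Jack function $J_R^{(\alpha)}$ with its coefficient of $p_\Delta$ multiplied by $(-\eps_2)^{|R|-\ell(\Delta)}$. We use the following standard facts \cite{St}, \cite[VI.10]{M}.

\begin{itemize}
\item[(J1)] The $J_R$ form an orthogonal basis for the scalar product $\langle p_\Delta,p_{\Delta'}\rangle=\delta_{\Delta\Delta'}z_\Delta e^{\ell(\Delta)}$. The coefficient of $p_1^{|R|}$ in $J_R$ is $1$. With $j_R=\langle J_R,J_R\rangle$,
$$\sum_R\frac{J_R(p)J_R(q)}{j_R}=\exp\sum_j\frac{p_jq_j}{ej}.$$
\item[(J2)] $DJ_R=C_1(R)J_R$, where
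$$D=\frac12\sum_{i,j}\Big((i+j)p_ip_j\partial_{i+j}+e\,ij\,p_{i+j}\partial_i\partial_j\Big)+\frac b2\sum_j j(j-1)p_j\partial_j .$$
\item[(J3)] $p_1J_R$ is a combination of the $J_{R+s}$, where $R+s$ is $R$ with a box $s$ added. All these coefficients are nonzero.
\item[(J4)] If $J_U$ occurs in $J_RJ_S$, then $U$ contains $R$ and $S$ and is dominated by $R+S$. The function $J_{R+S}$ does occur.
\item[(J5)] Exchanging $\eps_1$ and $\eps_2$ turns $J_R$ into $J_{R^T}$, where $R^T$ is the transposed diagram.
\item[(J6)] If $p_j=u$ for all $j$, then $J_R=\prod_{s\in R}(u+c(s))$.
\end{itemize}

2. Extend the scalar product to $\PP[w]$, where $\deg w=1$, by $\langle w^mf,w^{m'}g\rangle=\delta_{mm'}\langle f,g\rangle$. For $f\in\PP$ put
$$\Theta(w^mf)=p_{m+1}f,\qquad \nabla f=\sum_{j\ge1}w^{j-1}j\,\partial_jf,$$
$$L(w^mf)=bm\,w^mf+\sum_{j=1}^mw^{m-j}p_jf+e\,w^{m+1}\nabla f .$$
This is the Lax operator of \cite{NS}. It is self-adjoint and preserves the degree, and $\Theta$ is adjoint to $e\nabla$. For $f\in\PP$ and $v\in\PP[w]$,
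\begin{equation}\label{rec}
Lf=e\,w\nabla f,\qquad L(wv)=w(L+b)v+\Theta v .
\end{equation}
The eigenvectors of $L$ were found by Mickler and Moll \cite{MM}. The commutation relation used in the next proof is of the kind introduced by Chapuy and Do\l\k{e}ga \cite{CD}.

\begin{lemma}\label{lax}
The space $\PP[w]$ has an orthogonal basis $\psi_{R,s}$, indexed by a diagram $R$ and an addable box $s$, such that $\deg\psi_{R,s}=|R|$ and
$$L\psi_{R,s}=c(s)\psi_{R,s},\qquad \psi_{R,s}|_{w=0}=J_R,\qquad \Theta\psi_{R,s}=J_{R+s}.$$
For fixed $R$, the $\psi_{R,s}$ span the same space $V_R$ as $J_R$ and the $w\psi_{R-t,t}$, where $t$ runs over the removable boxes of $R$. Moreover,
\begin{equation}\label{nabla}
e\nabla J_R=j_R\sum_t\frac{\psi_{R-t,t}}{\langle\psi_{R-t,t},\psi_{R-t,t}\rangle}.
\end{equation}
\end{lemma}

\begin{proof}
Define $\widetilde D$ on $\PP[w]$ by $\widetilde Df=Df$ and $\widetilde D(wv)=w(\widetilde D+L)v$. Then
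$$(\widetilde D+L)(w^mf)=w^mDf+\sum_{i=0}^mw^iL(w^{m-i}f).$$
The map $\Theta$ sends the last sum to
$$\Big(\frac{bm(m+1)}2\,p_{m+1}+\frac{m+1}2\sum_{i+j=m+1}p_ip_j+e(m+1)\sum_jj\,p_{m+1+j}\partial_j\Big)f,$$
which is $[D,p_{m+1}]f$. Hence $D\Theta=\Theta(\widetilde D+L)$.

We argue by induction on $n=|R|$, proving also that $\widetilde D=C_1(R)$ on $V_R$. For $n=0$ take $\psi=1$. Assume the claim in degree $n-1$, and define $V_R$ as the span of $J_R$ and the $w\psi_{R-t,t}$. The degree $n$ part of $\PP[w]$ is the orthogonal sum of the $V_R$, and $\widetilde D=C_1(R)$ on $V_R$. Formula \eqref{nabla} follows from $\langle e\nabla J_R,\psi_{S,t}\rangle=\langle J_R,J_{S+t}\rangle$. Together with \eqref{rec}, it shows that $L$ preserves $V_R$.

Thus $\Theta L=(D-C_1(R))\Theta$ on $V_R$. The space $\Theta V_R$ is $D$-invariant and contains $p_1J_R$. The addable boxes of $R$ have distinct contents, so by (J3) this space contains every $J_{R+s}$. The number of addable boxes is $\dim V_R$. Hence $\Theta$ maps $V_R$ isomorphically onto the span of the $J_{R+s}$.

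Let $\psi_{R,s}$ be the preimage of $J_{R+s}$. It is an eigenvector of $L$ with the eigenvalue $c(s)$, so these vectors are orthogonal. The polynomial $\psi_{R,s}|_{w=0}$ is a multiple of $J_R$. Its coefficient of $p_1^n$ equals the coefficient of $p_1^{n+1}$ in $J_{R+s}$, which is $1$.
\end{proof}

\section{{\bf Algebra $\Winf$ of the differential operators}}

A linear operator $X$ on $\PP$ has {\it order at most $m$} if
$$[f_0,[f_1,\dots,[f_m,X]\dots]]=0\qquad\text{for all } f_0,\dots,f_m\in\PP .$$
The operators of finite order form an algebra $\mathcal D$. It contains all infinite sums $\sum_{\ell(\Delta)\le m}a_\Delta(p)\,\partial_{\Delta_1}\partial_{\Delta_2}\cdots$ with arbitrary polynomials $a_\Delta$. We write $XJ_R=\sum_SX_{SR}J_S$, and call $X$ {\it diagonal} if $X_{SR}=0$ for $S\neq R$.

Define the Jack characters $\varphi_R(\Delta)$ and the operators $\W(\Delta)$ by
$$J_R(r_1+1,r_2,r_3,\dots)=\sum_\Delta\varphi_R(\Delta)\,r_\Delta,\qquad \W(\Delta)J_R=\varphi_R(\Delta)J_R .$$
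Let $\Winf$ be the linear span of the $\W(\Delta)$. By (J1), $e^{p_1/e}=\sum_RJ_R/j_R$, so a diagonal operator is determined by its value on this series. Also by (J1),
\begin{equation}\label{vac}
\W(\Delta)\,e^{p_1/e}=\frac{p_\Delta}{z_\Delta e^{\ell(\Delta)}}\,e^{p_1/e}.
\end{equation}
(Here $e^{p_1/e}$ means $\exp(p_1/e)$.) In the Schur case the operators of \cite{MMN} are diagonal and satisfy \eqref{vac}, by Theorem 5.1 there and its proof. So they coincide with ours.

\begin{example}
$\W([1])=E=\sum_jjp_j\partial_j$ is the Euler operator, $\W([1^k])=\binom Ek$, and $\W([2])=D$. Thus $\W(\Delta)$ lies in $\KK[E]$ if and only if all rows of $\Delta$ have length $1$.
\end{example}

Let $\widehat C_j$ be the diagonal operator with the eigenvalues $C_j(R)$. In particular, $\widehat C_0=E$.

Let a diagram $U$ have the first $N$ rows $x_1,\dots,x_N$, and let $\rho$ be the diagram formed by its remaining rows. Put $y_i=\eps_1x_i+(i-1)\eps_2$. Let $g_j$ be a polynomial of degree $j+1$ with $g_j(y+\eps_1)-g_j(y)=y^j$. Then
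\begin{equation}\label{rows}
C_j(U)=\sum_{i=1}^N\big(g_j(y_i)-g_j((i-1)\eps_2)\big)+v_j(\rho,N),
\end{equation}
where $v_j(\rho,N)=\sum_{s\in\rho}(c(s)+N\eps_2)^j$. In particular, $C_0,\dots,C_k$ are algebraically independent on the diagrams with $N>k$ rows.

\begin{theorem}\label{alg}
For each $m\ge0$, the following spaces coincide:
\begin{itemize}
\item[(a)] the span of the products $\widehat C_{j_1}\cdots\widehat C_{j_l}$ with $\sum_i(j_i+1)\le m$;
\item[(b)] the diagonal operators of order at most $m$;
\item[(c)] the diagonal operators $X$ with $(\ad p_1)^{m+1}X=0$;
\item[(d)] the span of the $\W(\Delta)$ with $|\Delta|\le m$.
\end{itemize}
In particular, $\Winf=\KK[\widehat C_0,\widehat C_1,\dots]$ is a commutative subalgebra of $\mathcal D$.
\end{theorem}

\begin{proof}
Let $\widetilde C_j$ act on $V_R$ as the scalar $C_j(R)$. By Lemma \ref{lax},
$$\widetilde C_j|_{\PP}=\widehat C_j,\qquad \widetilde C_jw=w(\widetilde C_j+L^j),\qquad \widehat C_j\Theta=\Theta(\widetilde C_j+L^j).$$
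Applying the last identity to $w^nf$ gives
$$[\widehat C_j,p_{n+1}]f=\sum_{i=0}^n\Theta\big(w^iL^j(w^{n-i}f)\big).$$
The maps $\Theta$ and $w$ are $\PP$-linear, and $L$ has order $1$. So $\widehat C_j$ has order at most $j+1$, and (a) is contained in (b). Clearly (b) is contained in (c).

Let $X$ belong to (c), and let $a_i$ be the value on $1$ of the $i$-fold commutator $[\dots[X,p_1],\dots,p_1]$. Then $\deg a_i=i$ and $Xp_1^n=\sum_{i\le m}\binom nia_ip_1^{n-i}$. Hence $X$ multiplies $\exp(p_1/e)$ by a polynomial of degree at most $m$. By \eqref{vac}, $X$ belongs to (d).

Finally, the products in (a) are linearly independent, and their number is the number of diagrams with $|\Delta|\le m$.
\end{proof}

\section{{\bf Centralizers}}

\begin{theorem}\label{main}
Let $W,W'\in\Winf$ and $W\notin\KK[E]$. If a nonzero operator $X\in\mathcal D$ satisfies $WX=XW'$, then $W'=W$ and $X\in\Winf$. In particular, the centralizer of $W$ in $\mathcal D$ is $\Winf$.
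\end{theorem}

The condition $W\notin\KK[E]$ is necessary, since $E$ commutes with $p_1\partial_1$. The finiteness of the order is needed as well.

\begin{example}
The diagrams $[4,1,1]$ and $[3,3]$ have the same $C_1$ for every $\alpha$. The operator that exchanges their Jack functions and kills all the others commutes with $D$, and is not diagonal.
\end{example}

The first step is to show that such coincidences of eigenvalues do not occur near a suitable large diagram. Denote by $\chi(R)$ and $\chi'(R)$ the eigenvalues of $W$ and $W'$, and put $\|S-U\|=\sum_i|S_i-U_i|$.

\begin{lemma}\label{res}
Let $W\notin\KK[E]$, and fix integers $d$ and $B>0$. There is a diagram $t$ with $N>2B$ rows which has the following property. If diagrams $S,U$ satisfy
$$\ell(S)\le N,\quad \|S-t\|\le B,\quad\|U-t\|\le B,\quad |S|-|U|=d,\quad \chi(S)=\chi'(U),$$
then $S=U$ and $W=W'$.
\end{lemma}

\begin{proof}
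By Theorem \ref{alg}, $\chi=Q(C)$ and $\chi'=Q'(C)$, where $Q,Q'$ are polynomials in $C=(C_0,\dots,C_k)$ and $Q\notin\KK[C_0]$. Put $v=(v_0,\dots,v_k)$.

{\it Choice of $N$.} For a nonempty diagram $\rho$, the polynomial identity
\begin{equation}\label{shift}
Q(C)=Q'(C+v(\rho,N))
\end{equation}
holds for only finitely many $N$. Otherwise it holds for all $N\in\KK$, and $Q'$ is invariant under the translations by $v(\rho,N)-v(\rho,0)$. The translations preserving a polynomial form a linear subspace. Since $v_j(\rho,N)$ has degree exactly $j$ in $N$, the above vectors span the hyperplane $C_0=0$. So $Q'$, and hence $Q$, depends only on $C_0$, which is false. Fix $N>\max(2B,k)$ such that \eqref{shift} fails for all nonempty $\rho$ with $|\rho|\le B$.

{\it Choice of $t$.} Write $S=t+a$ with $a\in\mathbb Z^N$. Write the first $N$ rows of $U$ as $t+a'$, and let $\rho$ be the rest of $U$. There are finitely many possible triples $(a,a',\rho)$. For each of them, $\chi(S)-\chi'(U)$ is a polynomial in $t_1,\dots,t_N$, by \eqref{rows}. Choose integers $t_1>\dots>t_N>0$ outside the zero sets of all those polynomials that are nonzero.

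Now $\chi(S)=\chi'(U)$ implies a polynomial identity
$$G(y)=G'(y+\eps_1\xi),\qquad \xi=a'-a .$$
Here $G$ and $G'$ are the symmetric polynomials in $y_1,\dots,y_N$ obtained by substituting \eqref{rows} into $Q$ and $Q'$, with the remaining rows $\varnothing$ and $\rho$ respectively.

Suppose that $\xi_i\ne\xi_j$, and let $\tau$ exchange the $i$-th and $j$-th coordinates. The symmetry of $G$ and $G'$ gives $G(y)=G(y+\eps_1(\xi-\tau\xi))$. So $(\partial/\partial y_i-\partial/\partial y_j)G=0$, and by symmetry this holds for all $i,j$. Then $G$ is a polynomial in $y_1+\dots+y_N$. As $C_0,\dots,C_k$ are algebraically independent, this contradicts $Q\notin\KK[C_0]$.

Thus all the $\xi_i$ are equal. Since $\sum|\xi_i|\le2B<N$, they vanish. The identity $G=G'$ is now \eqref{shift}. Hence $\rho=\varnothing$, and so $S=U$ and $Q=Q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The homogeneous components of $X$ have finite order and satisfy the same relation. So we may assume that $X$ changes the degree by $d$. The relation means that
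$$X_{SU}\ne0\ \Longrightarrow\ \chi(S)=\chi'(U).$$

Fix $r\geq1$. Order the diagrams of a given size first by the sum of the first $r$ rows, and then lexicographically. This total order $\prec$ refines dominance and is compatible with addition. For a nonzero homogeneous $g\in\PP$, let $\lead g$ be the largest $S$ such that $J_S$ occurs in $g$. By (J4), $\lead(gg')=\lead g+\lead g'$.

We show that each of the following cases is impossible:
\begin{itemize}
\item[(A)] $d\ne0$ or $W\ne W'$. In this case fix any $R$ with $XJ_R\ne0$.
\item[(B)] $d=0$, $W=W'$, and $\lead(XJ_R)\succ R$ for some $R$.
\end{itemize}
To this end we construct diagrams $t^1,t^2,\dots$ such that the operators
$$X_0=X,\qquad X_i=[J_{t^i},X_{i-1}]$$
satisfy $X_iJ_R\ne0$ for all $i$. This contradicts the finiteness of the order of $X$. In case (B) we also keep the inequality $\lead(X_iJ_R)\succ R+T_i$, where $T_i=t^1+\dots+t^i$.

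Suppose that $X_i$ is constructed, and put $\nu=\lead(X_iJ_R)$ and $H=|R|+|T_i|+|d|$. Then $|\nu|\le H$. Let $t=t^{i+1}$ be given by Lemma \ref{res} with $B=2H+1$. The function $J_{\nu+t}$ occurs in $J_tX_iJ_R$. It is enough to prove that it does not occur in $X_iJ_tJ_R$. Indeed, it then occurs in $X_{i+1}J_R$, and in case (B) we have $\nu+t\succ R+T_{i+1}$.

The operator $X_i$ is a signed sum of terms $gXg'$, where $g$ and $g'$ are complementary subproducts of $J_{t^1}\cdots J_{t^i}$. Suppose that $J_{\nu+t}$ occurs in $gXg'J_tJ_R$. Then there are diagrams $U,S$ such that $J_U$ occurs in $g'J_tJ_R$, the entry $X_{SU}$ is nonzero, and $J_{\nu+t}$ occurs in $gJ_S$. By (J4), $U\supset t$ and $S\subset\nu+t$. Therefore
$$\|U-t\|\le|R|+|T_i|\le B,\qquad \|S-t\|\le|\nu|+|T_i|\le B,\qquad\ell(S)\le N .$$
Lemma \ref{res} gives $S=U$ and $W=W'$, so we are not in case (A). In case (B),
$$\nu+t\preceq\lead g+U\preceq T_i+t+R,$$
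which contradicts $\nu\succ R+T_i$. This completes the construction.

Hence $d=0$ and $W=W'$. Since (B) is impossible for every $r$, the condition $X_{SR}\ne0$ implies that $R$ dominates $S$. Now exchange $\eps_1$ and $\eps_2$. By (J5), this preserves $\Winf$ and transposes the labels of the Jack functions. So $R^T$ dominates $S^T$ as well, and $S=R$. Thus $X$ is diagonal, and $X\in\Winf$ by Theorem \ref{alg}.
\end{proof}

\begin{corollary}
The algebra $\Winf$ is maximal commutative in $\mathcal D$. If $\Delta$ has a row of length at least $2$, then the common eigenfunctions of all finite order operators commuting with $\W(\Delta)$ are exactly the multiples of the $J_R$. For $\eps_2=-1$, the algebras $\Winf$ with different values of $\alpha$ intersect in $\KK[E]$.
\end{corollary}

\begin{proof}
The first two claims follow from Theorem \ref{main}, since the numbers $\varphi_R(\Delta)$ determine $R$. If two of the algebras share an element outside $\KK[E]$, then both are its centralizer. So they have the same eigenfunctions in degree $2$, namely $p_1^2-p_2$ and $p_1^2+\alpha p_2$.
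\end{proof}

\section{{\bf The cut-and-join operator}}

For $W=D$, the hypothesis $X\in\mathcal D$ can be weakened to a condition on one variable.

\begin{theorem}\label{one}
A linear operator $X$ on $\PP$ satisfies
$$[D,X]=0,\qquad(\ad p_1)^{m+1}X=0$$
if and only if it is a linear combination of the $\W(\Delta)$ with $|\Delta|\le m$.
\end{theorem}

The case $m=0$ is known. It follows from the fact that $D$ and $p_1$ generate $\PP$ from $1$, which goes back to Lehn \cite{Le}.

\begin{proof}
By Theorem \ref{alg}, it suffices to show that such an $X$ is diagonal. We may assume that $X$ changes the degree by $d$. Put $a=\alpha$ if $\alpha$ is rational and $a=1$ otherwise, and let
$$\gamma(R)=\sum_{(i,j)\in R}\big(a(j-1)-(i-1)\big).$$
If $X_{SR}\ne0$, then $C_1(S)=C_1(R)$, and hence $\gamma(S)=\gamma(R)$. On the diagrams of a given size, $\gamma$ is strictly increasing with respect to dominance.

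Call a pair $(R,S)$ {\it bad} if $X_{SR}\neq0$ and $R\ne S$. Call $(\rho,\sigma)$ an {\it $i$-tail} if there are bad pairs $(R,S)$, with $R_i$ arbitrarily large, in which the first $i$ rows of $R$ and $S$ coincide and the remaining rows form $\rho$ and $\sigma$. A $0$-tail is just a bad pair. An $i$-tail satisfies
\begin{equation}\label{tail}
\rho\ne\sigma,\qquad|\sigma|-|\rho|=d,\qquad\gamma(\sigma)-\gamma(\rho)=id .
\end{equation}
Denote by $\bar\rho$ the diagram $\rho$ without its first row.

{\it Step 1. If $(\rho,\sigma)$ is an $i$-tail, then there is an $i$-tail $(\rho',\sigma')$ with $|\sigma'|>|\sigma|$ and $\bar\sigma'\subset\bar\sigma$.}

Take a corresponding bad pair $(R,S)$ with $R_i$ large. Put $M=m+1$, and let $S^+$ be $S$ with $M$ boxes added to row $i+1$. Consider the coefficient of $J_{S^+}$ in
$$\sum_{l=0}^M(-1)^l\binom Ml\,p_1^{M-l}Xp_1^lJ_R=0 .$$
Its nonzero terms are indexed by diagrams $U\supset R$ and $V\subset S^+$ with $|U|=|R|+l$ and $X_{VU}\neq0$. For $j\le i$ we have $U_j\ge R_j\ge V_j$. Each box of $U\setminus V$ in these rows contributes at least $a(R_i-M)-i$ to $\gamma(U)-\gamma(V)=0$, while the lower rows contribute a bounded amount. Hence $U_j=V_j=R_j$ for $j\le i$.

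If $l=0$, then $U=R$. The diagram $V$ dominates $S$ and has the same $\gamma$, so $V=S$. This term is nonzero by (J3). Therefore there is a nonzero term with $l\ge1$. If $U=V$ in that term, then $d=0$ and $\bar\rho\subset\bar\sigma$. Then $R$ dominates $S$, which is impossible for a bad pair. So $(U,V)$ is bad. The rows of $U$ and $V$ below the $i$-th one range over a finite set, so one pair $(\rho',\sigma')$ occurs for arbitrarily large $R_i$.

{\it Step 2. If $(\rho,\sigma)$ is an $i$-tail, then there is an $(i+1)$-tail whose second diagram is contained in $\bar\sigma$.}

Iterating Step 1 gives $i$-tails $(\rho^n,\sigma^n)$ with $|\sigma^n|\to\infty$ and $\bar\sigma^n\subset\bar\sigma$. We have
$$\gamma(\sigma^n)=\tfrac a2|\sigma^n|^2+O(|\sigma^n|),\qquad \gamma(\rho^n)\le\tfrac a2|\rho^n|\big(|\rho^n|-|\bar\rho^n|\big).$$
By \eqref{tail}, $|\bar\rho^n|$ is bounded. Pass to a subsequence on which $\bar\rho^n$ and $\bar\sigma^n$ are constant. Then $\kappa=\sigma^n_1-\rho^n_1$ is constant, and $\gamma(\sigma^n)-\gamma(\rho^n)=a\kappa\sigma^n_1+O(1)$. By \eqref{tail} again, $\kappa=0$. So $(\bar\rho^n,\bar\sigma^n)$ is an $(i+1)$-tail.

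If a bad pair exists, Step 2 produces $i$-tails $(\rho,\varnothing)$ for all large $i$. By \eqref{tail}, $|\rho|=-d>0$ and $\gamma(\rho)=i|\rho|$. This is impossible for large $i$.
\end{proof}

\begin{example}
One cannot replace $D$ by $\W([3])$ in Theorem \ref{one}. In the Schur case, the automorphism $p_j\mapsto(-1)^{j-1}p_j$ commutes with $p_1$ and with $\W([3])$, but sends $J_R$ to $J_{R^T}$.
\end{example}

\section{{\bf Hurwitz numbers}}

Now let $\KK=\mathbb Q(\eps_1,\eps_2)$ and $k\ge3$. Take $k$ groups of variables $(w_a,p^{(a)})$, and denote by $L_a,\Theta_a,\nabla_a$ the operators acting on the $a$-th group. Put
$$\mathcal Z=\sum_R\frac1{j_R}\prod_{a=1}^kJ_R(p^{(a)}),$$
$$F=e\log\mathcal Z=\sum_{n\ge1}\frac1n\sum_{|\Delta_a|=n}h_{\Delta_1,\dots,\Delta_k}\prod_{a=1}^k p^{(a)}_{\Delta_a}.$$
In the Schur case, $h/n$ is the Hurwitz number of connected coverings of the sphere with the ramification $\Delta_1,\dots,\Delta_k$. The $b$-conjecture \cite{GJ}, in the refined form of \cite{Moz}, says that $h\in\mathbb N[b,e]$.

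For $k=3$, denote the three groups of variables by $p,q,r$. Then $F$ gives all the operators $\W(\Delta)$ in normal order:
$$\sum_\Delta r_\Delta\W(\Delta)=\ :\exp\frac{F(p,q,r+\mathbf 1)-F(p,q,\mathbf 1)}e:\,,$$
where $q_j=ej\partial_j$ and $\mathbf 1=(1,0,0,\dots)$. To see this, apply both sides to the kernel $\mathcal Z(p,q,\mathbf 1)$ of (J1).

Introduce the series
$$\mathcal Z^+=\sum_{R,s}\frac{\prod_a\psi_{R,s}(w_a,p^{(a)})}{\langle\psi_{R,s},\psi_{R,s}\rangle},\qquad \Phi=\frac{\mathcal Z^+}{\mathcal Z}=\sum_{n\geq0}\Phi_n,$$
where $\Phi_n$ has degree $n$ in each group of variables. Put $\widehat\Theta_a=\prod_{a'\ne a}\Theta_{a'}$.

\begin{theorem}\label{eq}
The series $\Phi$ is the unique series of this form such that
\begin{gather}
L_a\Phi+w_a\Phi\cdot\widehat\Theta_a\Phi\quad\text{does not depend on }a,\label{wave}\\
\Phi|_{w_1=\dots=w_{k-2}=0}=1+w_{k-1}w_k\,\Theta_1\cdots\Theta_{k-2}\Phi .\label{bound}
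\end{gather}
Its coefficients lie in $\mathbb Z[b,e]$, and $\nabla_aF=\widehat\Theta_a\Phi$.
\end{theorem}

\begin{proof}
By \eqref{nabla}, $\widehat\Theta_a\mathcal Z^+=e\nabla_a\mathcal Z$. The maps $\Theta_a$ commute with division by $\mathcal Z$, so $\widehat\Theta_a\Phi=\nabla_aF$. By Lemma \ref{lax}, $L_a\mathcal Z^+$ does not depend on $a$. The Leibniz rule gives
\begin{equation}\label{leib}
L_a(\mathcal Z\Psi)=\mathcal Z\,(L_a+w_a\nabla_aF)\Psi
\end{equation}
for any series $\Psi$, and \eqref{wave} follows.

The two orthogonal bases of $V_R$ in Lemma \ref{lax} give
$$\sum_s\frac{\psi_{R,s}\otimes\psi_{R,s}}{\langle\psi_{R,s},\psi_{R,s}\rangle}=\frac{J_R\otimes J_R}{j_R}+\sum_t\frac{w\psi_{R-t,t}\otimes w\psi_{R-t,t}}{\langle\psi_{R-t,t},\psi_{R-t,t}\rangle}.$$
Use this in the last two groups of variables. In the other groups use $\psi_{R,s}|_{w=0}=J_R=\Theta\psi_{R-t,t}$. Summing over $R$ and dividing by $\mathcal Z$ gives \eqref{bound}.

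Equations \eqref{wave} and \eqref{bound} say that $\Phi_0=1$. For $n\geq 1$, they express $(L_a-L_k)\Phi_n$ and $\Phi_n|_{w_1=\dots=w_{k-2}=0}$ through $\Phi_0,\dots,\Phi_{n-1}$ with integer coefficients. Uniqueness and integrality therefore follow by induction from the next claim, applied with $M=\KK$ and with $M=\KK/\mathbb Z[b,e]$.

{\it Let $Y$ be a polynomial in all the variables with coefficients in a $\mathbb Z[b,e]$-module $M$. If $(L_a-L_k)Y=0$ for all $a$, and $Y|_{w_1=\dots=w_{k-2}=0}=0$, then $Y=0$.}

For $a<k$, setting $w_1=\dots=w_{a-1}=0$ commutes with $L_a-L_k$. By descending induction on $a$, it is thus enough to deduce $Y=0$ from $(L_a-L_k)Y=0$ and $Y|_{w_a=0}=0$. Suppose $Y\ne0$, and let $Y'\ne0$ be the coefficient of the highest power of $p_1^{(a)}$ in $Y$. Only one term of $L_a-L_k$ raises this power: the term that sends $w_a^m$ to $p_1^{(a)}w_a^{m-1}$ for $m\ge1$. Hence $Y'$ does not depend on $w_a$. As $Y'|_{w_a=0}=0$, we get a contradiction.
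\end{proof}

\begin{example}
For $k=3$,
$$\Phi_1=p_1w_2w_3+q_1w_1w_3+r_1w_1w_2+b\,w_1w_2w_3 .$$
Hence $F=p_1q_1r_1+\frac12(p_1^2q_2r_2+p_2q_1^2r_2+p_2q_2r_1^2+b\,p_2q_2r_2)+\cdots$.
\end{example}

\begin{corollary}\label{div}
Let $\Delta_1,\dots,\Delta_k$ have degree $n$, and let $\delta$ be the greatest common divisor of all the numbers $j\,m_j(\Delta_a)$. Then $\delta$ divides $n$, and
$$h_{\Delta_1,\dots,\Delta_k}\in\frac n\delta\,\mathbb Z[b,e].$$
\end{corollary}

\begin{proof}
The numbers $j\,m_j(\Delta_a)\,h/n$ are coefficients of $\nabla_aF=\widehat\Theta_a\Phi$, and $n=\sum_jj\,m_j(\Delta_a)$.
\end{proof}

\begin{corollary}\label{pos}
For all diagrams $\Delta_1,\Delta_2$ of degree $n$ and all $l$,
$$\frac1n\sum_{\ell(\Delta_3)=l}m_1(\Delta_3)\,h_{\Delta_1,\Delta_2,\Delta_3}\in\mathbb N[b,e].$$
In particular, $h_{\Delta_1,\Delta_2,[n-1,1]}\in\mathbb N[b,e]$.
\end{corollary}

\begin{proof}
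Put $r_j=u$ for all $j$, and let $\Psi$ be the resulting value of $\Theta_3\Phi$. By (J6) and Lemma \ref{lax}, $\Theta_3\mathcal Z^+=(u+L_1)\mathcal Z^+|_{w_3=0}$ at this point. Equation \eqref{bound}, with the groups permuted, gives $\Phi|_{w_3=0}=1+w_1w_2\Psi$. By \eqref{leib},
$$\Psi=(u+L_1+w_1\Theta_2\Psi)(1+w_1w_2\Psi).$$
This recursion is a form of the decomposition equation of \cite{CD}. It shows that the coefficients of $\Psi$ lie in $\mathbb N[b,e,u]$. The same is then true of
$$\frac{\partial F}{\partial r_1}\Big|_{r_j=u}=\Theta_1\Theta_2(1+w_1w_2\Psi).$$
It remains to take the coefficient of $u^{l-1}$.
\end{proof}

For $k=3$ and $\eps_2=-1$, the polynomiality of $h$ is due to Do\l\k{e}ga and F\'eray \cite{DF}, and Ben Dali \cite{BD1} proved that $z_{\Delta_1}h/n\in\mathbb Z[b]$. Mozgovoy \cite{Moz} proved that $h\in\mathbb Z[b,e]$, using Hilbert schemes. For $k\ge3$, Corollary \ref{div} implies all these statements. It gives more: for the diagrams $[2,1^4]$, $[6]$, $[6]$ they impose no divisibility, whereas $n/\delta=3$, and indeed $h=15b$. Other equations for three-profile Jack series were found in \cite{BD2}.

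Positivity of the sums over $\Delta_3$ of a given length, without the weight $m_1(\Delta_3)$, is the theorem of Chapuy and Do\l\k{e}ga \cite{CD}. Further cases are in \cite{Th2}. Solving \eqref{wave} in general involves subtractions, and we have not been able to deduce the full $b$-conjecture from it.

\begin{thebibliography}{99}

\bibitem{BD1} H.~Ben Dali, {\it Integrality in the Matching-Jack conjecture and the Farahat--Higman algebra}, arXiv:2203.14879.

\bibitem{BD2} H.~Ben Dali, {\it Differential equations for the series of hypermaps with control on their full degree profile}, arXiv:2402.14668.

\bibitem{BD3} H.~Ben Dali, {\it A formula for the Jack super nabla operator}, arXiv:2509.18625.

\bibitem{CD} G.~Chapuy, M.~Do\l\k{e}ga, {\it Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, Adv. Math. 409 (2022), 108645.

\bibitem{DF} M.~Do\l\k{e}ga, V.~F\'eray, {\it Cumulants of Jack symmetric functions and the $b$-conjecture}, Trans. Amer. Math. Soc. 369 (2017), 9015--9039.

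\bibitem{GJ} I.~Goulden, D.~Jackson, {\it Connection coefficients, matchings, maps and combinatorial conjectures for Jack symmetric functions}, Trans. Amer. Math. Soc. 348 (1996), 873--892.

\bibitem{IK} V.~Ivanov, S.~Kerov, {\it The algebra of conjugacy classes in symmetric groups and partial permutations}, J. Math. Sci. 107 (2001), 4212--4230.

\bibitem{LT} A.~Lascoux, J.-Y.~Thibon, {\it Vertex operators and the class algebras of symmetric groups}, J. Math. Sci. 121 (2004), 2380--2392.

\bibitem{La} M.~Lassalle, {\it A positivity conjecture for Jack polynomials}, Math. Res. Lett. 15 (2008), 661--681.

\bibitem{Le} M.~Lehn, {\it Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. 136 (1999), 157--207.

\bibitem{M} I.~G.~Macdonald, {\it Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.

\bibitem{MM} R.~Mickler, A.~Moll, {\it Spectral theory of the Nazarov--Sklyanin Lax operator}, arXiv:2211.01586.

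\bibitem{MMN} A.~Mironov, A.~Morozov, S.~Natanzon, {\it Algebra of differential operators associated with Young diagrams}, J. Geom. Phys. 62 (2012), 148--155.

\bibitem{Moz} S.~Mozgovoy, {\it Refined $b$-conjecture, Hurwitz theory and Hilbert schemes}, arXiv:2612.06115.

\bibitem{NS} M.~Nazarov, E.~Sklyanin, {\it Integrable hierarchy of the quantum Benjamin--Ono equation}, SIGMA 9 (2013), 078.

\bibitem{St} R.~Stanley, {\it Some combinatorial properties of Jack symmetric functions}, Adv. Math. 77 (1989), 76--115.

\bibitem{Th1} J.-Y.~Thibon, {\it Stable symmetric series, differential operators, and Jack deformations}, arXiv:2608.25651.

\bibitem{Th2} J.-Y.~Thibon, {\it An operator $b$-positivity conjecture for Jack characters}, arXiv:2611.26439.

\end{thebibliography}

\end{document}
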